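# A purely pseudoscalar bottom Yukawa coupling with small electric dipole moments in the complex 3HDM

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 125 GeV Higgs boson ($h_{125}$) might couple to the top quark as a scalar and to the bottom quark as a pseudoscalar. Numerical scans of the complex three Higgs doublet model (C3HDM) have found such points, but have imposed only the electron electric dipole moment (EDM) among the EDM limits. We construct in closed form a family of C3HDM potentials in which the $h_{125}bb$ coupling has any prescribed phase and the $h_{125}tt$ coupling is exactly scalar. All CP violation in the potential is proportional to one parameter, on which these couplings do not depend. The electron, neutron and mercury EDMs are therefore suppressed together, with no cancellation between different classes of diagrams. In type Y, once one doublet decouples, all top, tau and bosonic contributions to the two-loop electron EDM vanish. The price is a second neutral scalar close to 125 GeV. A sum rule shows that suppressing all CP-odd propagators requires such a state when $h_{125}$ is the lightest scalar, and our family attains the resulting bound.

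## 1 Introduction

The strengths of the main couplings of the scalar found by ATLAS and CMS [1] are now known to about 10%. Much less is known about their CP properties, and for the bottom quark there is no direct bound. This leaves room for a scalar $h_{125}tt$ coupling together with a pseudoscalar $h_{125}bb$ coupling. That option was identified in the complex two Higgs doublet model (C2HDM) [2], where later data disfavoured it [3].

Boto, Lourenço, Romão and Silva [4] partly recovered it with three doublets and a softly broken $Z_2\times Z_2$ symmetry. They reached $(c_b^e,c_b^o)\simeq(0.4,\pm0.8)$ for the CP-even and CP-odd couplings. Machine learning scans then reached $c_b^e=0$, in types Y and Z [5,6], and revived large CP-odd couplings in the C2HDM when $h_{125}$ is not the lightest scalar [7].

Two difficulties remain. The first is that the limit $|d_e|<4.1\times10^{-30}\,e\,$cm [8] is met through large cancellations [4]. Ref. [7] finds that these involve very different diagrams and are typically of one part in a thousand.

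The second is that Refs. [4–7] leave out the hadronic EDMs. With natural flavour conservation the down quark has the same $c^o$ as the bottom quark, and that coupling is strongly constrained [9]. For $c_b^o\simeq1$, the exchange of $h_{125}$ alone exceeds the neutron limit by a factor of about 10 and the mercury limit by about 30. A cancellation arranged for the electron need not help here.

We address both difficulties analytically, with the following results.

1. For every phase $\theta$ and every $hVV$ coupling $\kappa_V$ in Eq. (10), we give potentials with $c_b^e+ic_b^o=\kappa_Ve^{i\theta}$ and $c_t^e+ic_t^o=\kappa_V$. The vacuum is the global minimum and $h_{125}$ is the lightest neutral scalar. The only CP-violating quartic is proportional to a free parameter $\delta$.
2. For $\theta=\pi/2$ we find all CP-odd propagators exactly. In type Y, with one doublet decoupled, only down-type quark loops contribute to the two-loop electron EDM. A second scalar at 128 GeV then brings $d_e$ and the leading hadronic contribution below their limits.
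3. We prove a lower bound on the CP-odd propagators at every Euclidean momentum, for any number of doublets. Our family saturates it.

It is known that nearly degenerate scalars give suppressed EDMs [2,10], and that CP-even mixing can switch off the $hbb$ coupling [11]. What is new, to our knowledge, is an exact solution combining them, in which the complex terms do not involve the doublet that couples to the bottom quark. This is the source of the exact zeros found below.

Section 2 presents the potential, and section 3 the fermion couplings and the sum rule. The constraints are treated in section 4 and evaluated on a benchmark in section 5. Section 6 concludes. Masses and couplings are taken at tree level, as in the scans. No scan or collider code was run, so the comparison with LHC data is an estimate.

## 2 The scalar potential

We use the notation of Ref. [4],

$$
\begin{aligned}
V={}&\mu_{ij}\Phi_i^\dagger\Phi_j+\sum_{i=1}^3\lambda_i|\Phi_i|^4+\lambda_4|\Phi_1|^2|\Phi_2|^2+\lambda_5|\Phi_1|^2|\Phi_3|^2+\lambda_6|\Phi_2|^2|\Phi_3|^2\\
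&+\lambda_7|\Phi_1^\dagger\Phi_2|^2+\lambda_8|\Phi_1^\dagger\Phi_3|^2+\lambda_9|\Phi_2^\dagger\Phi_3|^2\\
&+\left[\lambda_{10}(\Phi_1^\dagger\Phi_2)^2+\lambda_{11}(\Phi_1^\dagger\Phi_3)^2+\lambda_{12}(\Phi_2^\dagger\Phi_3)^2+\text{h.c.}\right],
\end{aligned}\tag{1}
$$

with $\mu$ hermitian. The neutral components are $(v_i+x_i+iz_i)/\sqrt2$, with real vacuum expectation values (vevs) $v_i=v\hat v_i$ and $v=246$ GeV.

### 2.1 An exactly solvable family

For $\zeta>0$ we choose

$$
\hat v_1^2=\frac{\zeta^2}{2(\zeta^2+2)},\qquad \hat v_2^2=\frac1{\zeta^2+2},\qquad \hat v_3^2=\frac12 ,\tag{2}
$$

that is, $\tan\beta_1=v_2/v_1=\sqrt2/\zeta$ and $\tan\beta_2=1$. The orthogonal rotation to the Higgs basis is

$$
\frac{\Phi_1}{\hat v_1}=H_1-\frac2\zeta H_2-H_3,\qquad
\frac{\Phi_2}{\hat v_2}=H_1+\zeta H_2-H_3,\qquad
\frac{\Phi_3}{\hat v_3}=H_1+H_3 .\tag{3}
$$

We write $\sqrt2H_1^0=v+\rho+iG^0$, $\sqrt2H_2^0=R+iA$ and $\sqrt2H_3^0=S+iP$.

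Define $K_0=\sum_i|\Phi_i|^2-v^2/2$ and $K_{ij}=\Phi_i^\dagger\Phi_j-v_iv_j/2$. As is often done for two doublets [12], we build the potential from non-negative terms:

$$
\begin{aligned}
V={}&a_1K_0^2+a_2(\mathrm{Re}\,K_{13})^2+a_3(\mathrm{Re}\,K_{23})^2+a_4\left(|\Phi_1|^2|\Phi_2|^2-|\Phi_1^\dagger\Phi_2|^2\right)\\
&+a_5\left(\mathrm{Im}\,K_{13}-\eta\,\mathrm{Re}\,K_{13}\right)^2+m_1^2|H_2|^2+M^2|H_3|^2 .
\end{aligned}\tag{4}
$$

Here $m_1=125$ GeV. With $k=\cos\theta$ and $n^2=\zeta^2+1-k$, the coefficients are

$$
\begin{aligned}
a_1&=\frac{m_1^2-(1+k)D}{2v^2},& a_2&=\frac{2(1+k)\zeta^2D}{n^2v^2},& a_3&=\frac{4D}{v^2},\\
a_4&=\frac{4(m_\pm^2-m_1^2)}{v^2},& a_5&=\frac{2(\zeta^2+2)\,\delta}{v^2},& \eta&=\frac{\sin\theta}{n^2}.
\end{aligned}\tag{5}
$$

The six free parameters are $\theta,\zeta,D,\delta,m_\pm,M$. We require $D>0$, $\delta>0$, $(1+k)D<m_1^2$, $m_\pm\ge m_1$ and $M>m_1$.

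Expanding the squares shows that Eq. (4) has the form of Eq. (1), with

$$
\begin{gathered}
\lambda_1=\lambda_2=\lambda_3=a_1,\qquad \lambda_4=2a_1+a_4,\qquad \lambda_5=\lambda_6=2a_1,\qquad\lambda_7=-a_4,\\
\lambda_8=\frac{a_2+a_5(1+\eta^2)}2,\quad\lambda_9=\frac{a_3}2,\quad\lambda_{10}=0,\quad
\lambda_{11}=\frac{a_2-a_5(1-i\eta)^2}4,\quad\lambda_{12}=\frac{a_3}4 .
\end{gathered}\tag{6}
$$

### 2.2 The mass matrices

To first order in the fields, $K_0=v\rho$ and

$$
K_{13}=\frac{v\left[(\zeta\rho-R)+i(A+\zeta P)\right]}{2\sqrt{\zeta^2+2}},\qquad
\mathrm{Re}\,K_{23}=\frac{v\,(2\rho+\zeta R)}{2\sqrt{2(\zeta^2+2)}} .
$$

Inserting these in Eq. (4) and using the identity of appendix A, the neutral mass terms become

$$
\begin{aligned}
2V_n^{(2)}={}&m_1^2(\rho^2+R^2+A^2)+M^2(S^2+P^2)\\
&+\frac D{n^2}\left[(1-k)\rho+\zeta R\right]^2+\delta\left[A+\zeta P-\eta(\zeta\rho-R)\right]^2 .
\end{aligned}\tag{7}
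$$

Subtracting $m_1^2$ times the squared norm of the five fields leaves a sum of squares. That sum vanishes only along

$$
(\rho,R,A,S,P)\propto(\zeta,\ \cos\theta-1,\ \sin\theta,\ 0,\ 0).\tag{8}
$$

Thus Eq. (8) is an exact eigenvector with mass $m_1$, and the other four neutral scalars are strictly heavier. We identify it with $h_{125}$. **It does not depend on $\delta$.**

The $a_4$ term equals $a_4|\det(\Psi,H_2)|^2$ with $\Psi=(H_1-H_3)/\sqrt2$. Its quadratic part is $a_4v^2|H_2^+|^2/4$. The charged eigenstates are therefore $H_2^\pm$ and $H_3^\pm$, with masses $m_\pm$ and $M$.

### 2.3 The real limit

The only complex parameters are $\lambda_{11}$ and $\mu_{13}$, with

$$
\mathrm{Im}\,\lambda_{11}=-\frac{\mathrm{Im}\,\mu_{13}}{v_1v_3}=\frac{\zeta^2+2}{n^2}\,\frac{\delta\sin\theta}{v^2}.\tag{9}
$$

At $\delta=0$ the scalar sector conserves CP, and a scalar and a pseudoscalar share the mass $m_1$. Any $\delta>0$ lifts the degeneracy and selects the mixture in Eq. (8).

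In the Higgs basis the vertices are linear in $\delta$. The propagator matrix is analytic in $\delta$, uniformly in the Euclidean momentum, because no physical scalar mass falls below $m_1$. Hence, at any fixed loop order, **every EDM induced by the scalar sector is $O(\delta)$, for every $\theta$.** As usual, we set aside the CKM phase and the QCD vacuum angle.

## 3 The Yukawa Lagrangian

### 3.1 Couplings of the 125 GeV Higgs

Up-type quarks couple to $\Phi_3$ and down-type quarks to $\Phi_2$. Charged leptons couple to $\Phi_3$ in type Y and to $\Phi_1$ in type Z.

Let the mass eigenstate $h_a$ be the unit vector $(\boldsymbol x_a,\boldsymbol z_a)$. A fermion attached to $\Phi_i$ has

$$
-\mathcal L=\frac{m_f}v\,\bar f\left(c^e_{i,a}\pm i\gamma_5c^o_{i,a}\right)f\,h_a,\qquad
c^e_{i,a}+ic^o_{i,a}=\frac{x_{a,i}+iz_{a,i}}{\hat v_i},
$$

with the lower sign for up-type quarks. For $h_1=h_{125}$ we drop the index $a$ and write $c_i=c_i^e+ic_i^o$. Eqs. (3) and (8) give

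$$
\kappa_V=\frac{\zeta}{\sqrt{\zeta^2+2-2\cos\theta}},\qquad c_t=\kappa_V,\qquad c_b=\kappa_Ve^{i\theta},\tag{10}
$$

$$
c_\tau=\kappa_V\quad\text{(type Y)},\qquad c_\tau=\kappa_V\left[1+\frac2{\zeta^2}\left(1-e^{i\theta}\right)\right]\quad\text{(type Z)}.\tag{11}
$$

Every phase of the bottom coupling is reached, with an exactly scalar top coupling. In type Y all tree-level fermion and gauge couplings have the same modulus.

### 3.2 A sum rule for the CP-odd propagators

Following Weinberg [13], we describe CP violation in neutral scalar exchange through

$$
G_{ij}(Q^2)=\sum_a\frac{c^e_{i,a}\,c^o_{j,a}}{Q^2+m_a^2},\qquad Q^2\ge0 .\tag{12}
$$

In this subsection the potential is arbitrary, with $m_1\le m_2\le\dots$. Put $|\boldsymbol x_1|=\cos\omega$ and $|\boldsymbol z_1|=\sin\omega$, and define

$$
\Pi(Q^2)=\frac1{Q^2+m_1^2}-\frac1{Q^2+m_2^2},\qquad \epsilon=1-\frac{m_1^2}{m_2^2}.
$$

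Contracting Eq. (12) with the couplings of $h_{125}$ gives

$$
\Sigma\equiv\sum_{i,j}\hat v_i^2\hat v_j^2c_i^ec_j^o\,G_{ij}=\sum_a\frac{(\boldsymbol x_1\cdot\boldsymbol x_a)(\boldsymbol z_1\cdot\boldsymbol z_a)}{Q^2+m_a^2}.
$$

For $a\ge2$, orthogonality gives $\boldsymbol x_1\cdot\boldsymbol x_a=-\boldsymbol z_1\cdot\boldsymbol z_a$. The vector $(0,\boldsymbol z_1)$ is orthogonal to the Goldstone direction, so completeness gives $\sum_{a\ge2}(\boldsymbol z_1\cdot\boldsymbol z_a)^2=\sin^2\omega-\sin^4\omega$. Therefore

$$
\Sigma=\sum_{a\ge2}(\boldsymbol z_1\cdot\boldsymbol z_a)^2\left[\frac1{Q^2+m_1^2}-\frac1{Q^2+m_a^2}\right]\ \ge\ \sin^2\omega\cos^2\omega\ \Pi(Q^2).\tag{13}
$$

This holds for any number of doublets. All terms in the sum are non-negative, so they cannot cancel. The inequality is close in spirit to the $\sin2\theta$ theorem of Davis and Kahan [14].

Now take three doublets and $c_t^o=0$. Orthogonality to $G^0$ gives $\hat v_1^2c_1^o=-\hat v_2^2c_b^o$, so that

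$$
\Sigma=\hat v_2^2c_b^o\sum_i\hat v_i^2c_i^e\,(G_{i2}-G_{i1}),\qquad \sin^2\omega=\hat v_2^2(c_b^o)^2(1+\tan^2\beta_1).
$$

By the Cauchy–Schwarz inequality, $|\kappa_V|\le\sum_i\hat v_i^2|c_i^e|\le\cos\omega$. Eq. (13) then implies

$$
\max_i|G_{i2}-G_{i1}|\ \ge\ |\kappa_Vc_b^o|\,(1+\tan^2\beta_1)\,\Pi(Q^2).\tag{14}
$$

Suppose every $|G_{ij}(0)|$ is at most a fraction $r$ of the unsuppressed value $|\kappa_Vc_b^o|/m_1^2$. Then $\epsilon\le2r$. A tenfold suppression of all CP-odd propagators thus requires $m_2<140$ GeV. The bound does not forbid cancellations that take place after the loop integration.

### 3.3 The purely pseudoscalar case

We return to Eq. (4) and set $\theta=\pi/2$ for the rest of the paper. Then $n^2=\zeta^2+1$ and $\kappa_V^2=\zeta^2/(\zeta^2+2)$. In terms of $h=(\zeta\rho-R)/n$ and $H=(\rho+\zeta R)/n$, Eq. (7) reads

$$
2V_n^{(2)}=m_1^2(h^2+A^2)+m_H^2H^2+M^2(S^2+P^2)+\delta\left(A-\frac hn+\zeta P\right)^2,\tag{15}
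$$

where $m_H^2=m_1^2+D$. The fields that couple to fermions are, omitting $G^0$,

| $i$ | $x_i/\hat v_i$ | $z_i/\hat v_i$ |
|---|---|---|
| 1 | $[(\zeta+2/\zeta)h-H]/n-S$ | $-2A/\zeta-P$ |
| 2 | $nH-S$ | $\zeta A-P$ |
| 3 | $(\zeta h+H)/n+S$ | $P$ |

The only CP-even field that mixes with the CP-odd ones is $h$, and it is absent from $x_2$. So each of the five neutral scalars couples to down-type quarks either as a pure scalar or as a pure pseudoscalar.

The mass matrix is diagonal plus a rank-one term $\delta\,uu^T$. Its propagator is $G_0-\delta\,G_0uu^TG_0/(1+\delta\,u^TG_0u)$, where $G_0$ is the diagonal propagator. With $\bar\delta=\delta(\zeta^2+2)/(\zeta^2+1)$ we find, exactly,

$$
G_{2j}=0,\qquad G_{1j}=\frac{G_{3j}}{\kappa_V^2},\qquad
G_{3j}=\frac{\kappa_V^2\,\bar\delta}{(Q^2+m_1^2)\,\mathcal N}\left[\frac{y_j}{Q^2+m_1^2}+\frac{\xi_j}{Q^2+M^2}\right],\tag{16}
$$

where $y=(-2/\zeta^2,1,0)$, $\xi=(-1,-1,1)$ and

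$$
\mathcal N=1+\frac{\bar\delta}{Q^2+m_1^2}+\frac{\zeta^2\delta}{Q^2+M^2}\ \ge1 .
$$

No quartic coupling depends on $M$, so $H_3$ can be decoupled. For $M\to\infty$ the light neutral states are $H$ and

$$
h_{125}=\frac{nh+A}{\sqrt{n^2+1}},\qquad h_2=\frac{nA-h}{\sqrt{n^2+1}},\qquad m_2^2=m_1^2+\bar\delta ,
$$

and Eq. (16) becomes

$$
G_{2j}=G_{i3}=0,\qquad G_{32}=\kappa_V^2\Pi,\qquad G_{12}=\Pi,\qquad G_{i1}=-\frac2{\zeta^2}G_{i2}.\tag{17}
$$

For $\bar\delta<D$, the state $h_2$ is the second lightest, and it is the only one that contributes to the sum in Eq. (13). **The bound is then saturated at every $Q^2$.** No doublet model with $h_{125}$ lightest and the same $\omega$ and $m_2$ has a smaller $\Sigma$.

## 4 Constraints on the parameter space

### 4.1 Boundedness from below

Every term in Eq. (4) is non-negative, and the quartic part is at least $a_1(\sum_i|\Phi_i|^2)^2$ with $a_1>0$. The potential vanishes only for $H_2=H_3=0$ and $|H_1|^2=v^2/2$. Our vacuum is therefore the unique global minimum, up to gauge transformations.

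### 4.2 Perturbativity and unitarity

The Yukawa couplings $y_t=2m_t/v\simeq1.4$ and $y_b=\sqrt{2(\zeta^2+2)}\,m_b/v$ are well below $\sqrt{4\pi}$ for the values of $\zeta$ used here, as is $y_\tau$.

Unitarity requires the eigenvalues of the scattering matrices of Ref. [15], listed in section 4.3 of Ref. [4], to be below $8\pi$ in modulus. Each is bounded by the largest absolute row sum. Let $\Lambda=\max(2\lambda_8,a_3,a_4)$, and note that $|\lambda_{11}|\le\lambda_8/2$. By Eq. (6):

- Rows of the $3\times3$ blocks, such as $6\lambda_1+|2\lambda_4+\lambda_7|+|2\lambda_5+\lambda_8|$, give at most $14a_1+\frac32\Lambda$.
- Rows of the smaller blocks, such as $|\lambda_5+2\lambda_8|+6|\lambda_{11}|$, give at most $2a_1+\frac52\Lambda$.

Since $a_1<0.13$, unitarity holds whenever $\Lambda\le9$.

### 4.3 Oblique parameters

The doublet $H_3$ decouples. For $\kappa_V\simeq1$ and moderate splittings, the one-loop expressions [16] reduce to

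$$
T\simeq\frac{(m_\pm-m_2)(m_\pm-m_H)}{12\pi^2\alpha v^2},\qquad S\simeq\frac1{12\pi}\ln\frac{m_2m_H}{m_\pm^2},\qquad U\simeq0 .\tag{18}
$$

### 4.4 Flavour

Neglecting $m_s$, each charged scalar contribution to $b\to s\gamma$ contains at least one power of its up-type Yukawa coupling [17]. The same holds for the leading boxes in neutral meson mixing. By Eq. (3), that coupling vanishes for $H_2^\pm$, while the effects of $H_3^\pm$ decouple. Thus $H_2^\pm$ may be light, with no cancellation between the two charged scalars. The cut $\tan\beta_1>0.3$, used in Ref. [4] to protect meson mixing, is not needed.

### 4.5 Electric dipole moments

Consider the Barr–Zee diagram [18] with a loop of the fermion $F$ and an external fermion $f$. It is proportional to

$$
I_{Ff}=\int_0^\infty dQ^2\left[\mathcal K^e_F\,G_{Ff}\pm\mathcal K^o_F\,G_{fF}\right],\qquad
\{\mathcal K_F^e,\mathcal K_F^o\}=\frac12\int_0^1dx\,\frac{\{1-2x(1-x),\ 1\}\;m_F^2}{m_F^2+x(1-x)Q^2},
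$$

where fermion labels on $G$ stand for their doublets. The relative sign will not matter. For a single propagator $1/(Q^2+m^2)$, the two integrals are the usual functions $f(z)$ and $g(z)$, with $z=m_F^2/m^2$. The electron EDM and the quark chromo-EDMs are

$$
|d_e^{(F)}|=8N_Fq_F^2\,d_0\,|I_{Fe}|,\qquad |\tilde d_q^{(F)}|=\frac{4\alpha_sm_q}{(4\pi)^3v^2}\,|I_{Fq}| .\tag{19}
$$

Here $N_F$ and $q_F$ are the number of colours and the charge, and $d_0=e\alpha m_e/[(4\pi)^3v^2]=6.1\times10^{-28}\,e\,$cm.

The kernels are positive, $\mathcal K^e\le1/3$, and $0<\Pi\le\epsilon/(Q^2+m_1^2)$. For any $m_F$ it follows that

$$
\int dQ^2\,\mathcal K_F^e\,\Pi\le\frac13\ln\frac{m_2^2}{m_1^2},\qquad
\int dQ^2\,\mathcal K_F^o\,\Pi\le\epsilon\,g\!\left(\frac{m_F^2}{m_1^2}\right).\tag{20}
$$

**Electron, type Y.** For $M\to\infty$ we have a two-doublet model in which $H_2$ couples only to down-type quarks. The complete result for the general two-doublet model, including the kite diagrams, is given in Eqs. (19)–(47) of Ref. [19]. Every term there contains a lepton Yukawa coupling of $H_2$, with one exception. This is the first term of their Eq. (21), which contains the coupling of $H_2$ to the loop fermion.

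Hence the top, charm, tau, $W$, charged scalar and kite contributions all vanish. Dropping the light quarks, only the bottom loop remains, and

$$
|d_e|\le\frac83\,d_0\,\kappa_V^2\,\epsilon\;g\!\left(\frac{m_b^2}{m_1^2}\right),\qquad g(z)\simeq\frac z2\left(\ln^2z+\frac{\pi^2}3\right).\tag{21}
$$

The same loop with a $Z$ in place of the photon adds less than 10%, owing to the small vector coupling of the electron. The tree-level electron–nucleon coupling $C_S$ vanishes because $G_{i3}=0$.

**Electron, type Z.** Now $H_2$ couples to leptons with the real factor $-2/\zeta$. The potential has no $|H_2|^2H_1^\dagger H_2$ term, so $Z_7=0$ in the notation of Ref. [19]. Each bosonic term in that reference then has the form $\sum_a\kappa_{V,a}\,c^o_{1,a}\,F(m_a^2)$. The coefficients are opposite for $h_{125}$ and $h_2$, and zero for $H$. Calling $d_0F_B$ the sum of the bosonic loop functions, the bottom, top and bosonic terms obey

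$$
|d_e|\le d_0\left\{\frac83\,\epsilon\,g\!\left(\frac{m_b^2}{m_1^2}\right)+\frac2{\zeta^2+2}\left[\frac{32}9\ln\frac{m_2^2}{m_1^2}+\left|F_B(m_1^2)-F_B(m_2^2)\right|\right]\right\}.\tag{22}
$$

Each term vanishes separately with the splitting.

**Hadronic EDMs, both types.** The leading source is the top loop in the down-quark chromo-EDM. For $\alpha_s=0.113$ and $m_d=2.7$ MeV at the weak scale, Eqs. (17), (19) and (20) give

$$
|\tilde d_d^{(t)}|\le(2.0\times10^{-25}\,\text{cm})\ \frac{\kappa_V^2}3\,\ln\frac{m_2^2}{m_1^2}.\tag{23}
$$

One would normally also expect effects enhanced by $\zeta^2$. These are the one-loop bottom chromo-EDM, the three-gluon operator it induces, and the bottom loop in $\tilde d_d$. All three are proportional to $G_{22}$, which is zero for any $M$. The two-loop three-gluon operator from the top involves $G_{33}$, which decouples. Its charged scalar counterpart vanishes because the coefficients in Eq. (3) are real.

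## 5 Results

As a type-Y benchmark we take

$$
\zeta=6,\qquad\delta=740\ \text{GeV}^2,\qquad m_H=160\ \text{GeV},\qquad m_\pm=190\ \text{GeV},\qquad M=10\ \text{TeV}.
$$

This gives $m_2=128.0$ GeV and

$$
c_b^e=c_t^o=c_\tau^o=0,\qquad c_b^o=c_t^e=c_\tau^e=\kappa_V=0.973 .
$$

The nonzero quartic couplings are

$$
\begin{gathered}
\lambda_{1,2,3}=0.047,\quad\lambda_4=1.447,\quad\lambda_{5,6}=0.093,\quad\lambda_7=-1.353,\quad\lambda_8=0.625,\\
\lambda_9=0.330,\quad\lambda_{11}=-0.152+0.0126\,i,\quad\lambda_{12}=0.165 .
\end{gathered}
$$

A maximal phase in the bottom coupling thus comes from an imaginary part of about $10^{-2}$. We have $\Lambda=1.35$, $T\simeq0.03$ and $S\simeq-0.015$, well inside the fit [20] used in Ref. [4]. The point lies outside the ranges scanned in Refs. [4–6], which had masses below 1 TeV and $\tan\beta_1>0.3$.

### 5.1 Dipole moments

Table 1 follows from Eqs. (21) and (23).

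| Quantity | $h_{125}$ alone | This model | Limit |
|---|---|---|---|
| $\lvert d_e\rvert$ ($e\,$cm) | $5\times10^{-29}$ | $<2.7\times10^{-30}$ | $4.1\times10^{-30}$ [8] |
| $\lvert\tilde d_d^{(t)}\rvert$ (cm) | $1.9\times10^{-25}$ | $<3.1\times10^{-27}$ | $5.7\times10^{-27}$ [21] |
| $\lvert d_n\rvert$ from $\tilde d_d^{(t)}$ ($e\,$cm) | $2\times10^{-25}$ | $\lesssim3.4\times10^{-27}$ | $1.8\times10^{-26}$ [22] |

*Table 1: Dipole moments for the type-Y benchmark. The second limit is the one on $\tilde d_u-\tilde d_d$ inferred from mercury, which has large nuclear uncertainties. The last line uses the central sum-rule value $d_n\simeq1.1\,e\tilde d_d$, uncertain by 50% [23].*

The electron entry uses the pole mass $m_b=4.78$ GeV and includes the 10% allowance for $Z$ exchange. With the running mass 2.88 GeV it drops to $1.3\times10^{-30}\,e\,$cm. The top mass enters neither bound. The conclusion is therefore the same in both mass schemes compared in Refs. [3,4].

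At finite $M$, Eq. (16) gives $|G_{33}|\le(\bar\delta/M^2)/(Q^2+m_1^2)$. This acts like a CP-odd coupling below $8\times10^{-6}$, and contributes at the level of $10^{-31}\,e\,$cm.

The subleading hadronic terms are also $O(\delta)$, and we have only estimated them. The bottom loop gives $\tilde d_u\sim10^{-28}$ cm. Electroweak loops give $d_d\sim\epsilon\,(m_d/m_e)\times10^{-26}\,e\,\text{cm}\sim2\times10^{-27}\,e\,$cm. QCD running changes $\tilde d_d$ by about 10% [23]. None of these alters the comparison in Table 1.

Type Z needs a smaller splitting if we insist on adding moduli. For $\delta=74\ \text{GeV}^2$, so that $m_2=125.3$ GeV, Eq. (22) gives

$$
|d_e|\lesssim\left(9+1.6\left|\frac{dF_B}{d\ln m^2}\right|\right)\times10^{-31}\,e\,\text{cm}.
$$

The limit is met if this slope is below 20. Its natural size is set by the coefficient of the photon-exchange logarithm, which is $32/9$ for the top loop and 14 for the $W$ loop. We do not prove a bound on the slope, so the allowed splitting in type Z is an estimate. The hadronic moments are ten times smaller than in Table 1.

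Finite widths set a practical lower limit on $\delta$ [24]. The field $A$ has $\Gamma_A\simeq\zeta^2\,\Gamma_{\rm SM}(h\to b\bar b)\simeq0.09$ GeV. To leading order in $1/n$, this multiplies the $A$ component of $h_{125}$ by $\delta/(\delta-im_1\Gamma_A)$. We therefore need $\delta\gg11\ \text{GeV}^2$. The modulus of $c_b^o$ changes by $10^{-4}$ at the type-Y point and by 1% at the type-Z point.

### 5.2 LHC signals

The $a_1$ and $a_4$ terms give the vertex $V\supset(2m_\pm^2-m_H^2)\,\rho\,|H_2^+|^2/v$. The diphoton amplitude is then proportional to

$$
\kappa_V\left[-6.49+0.354\left(1-\frac{m_H^2}{2m_\pm^2}\right)\right],
$$

where $-6.49$ is the $W$ plus top contribution and $0.354$ is the scalar loop function at $m_\pm=190$ GeV. The charged scalar lowers the diphoton width by 7%. The loss of top–bottom interference raises gluon fusion by about 4% [25]. With the overall factor $\kappa_V^2=0.947$, the main signal strengths stay within about 14% of their Standard Model values in both types.

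The states $h_2$ and $H$ have squared $VV$ couplings of 0.026 and 0.027, and decay almost entirely to $b\bar b$. Thus $h_2$ gives no appreciable second peak in $\gamma\gamma$ or $4\ell$. The scalar $H_2^\pm$ is too heavy to appear in top decays, and its $tb$ coupling is proportional only to $\zeta m_b$.

The most direct test is production with $b$ quarks followed by decay to $b\bar b$. For a degenerate scalar and pseudoscalar at 140 GeV, CMS excludes $\tan\beta\gtrsim8$ in the flipped model [26]. This corresponds to a summed squared bottom coupling of about 128. Our two states have $\zeta^2n^2/(n^2+1)+n^2\simeq72$, divided between 128 and 160 GeV. This suggests that the benchmark is allowed and within reach. It does not replace a full comparison with the direct searches, which we have not made.

## 6 Conclusions

We have given an exact family of C3HDM potentials in which $h_{125}$ has a bottom coupling of arbitrary phase and a purely scalar top coupling. The vacuum is the global minimum, the quartic couplings are perturbative, and the light charged scalar drops out of $b\to s\gamma$.

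The phase of the coupling is independent of the amount of CP violation in the potential. One mass splitting therefore controls the electron, neutron and mercury EDMs together. In type Y, a splitting of 3 GeV puts the two-loop electron EDM and the leading hadronic contribution below their limits at $c_b^e=0$. The sum rule of Eq. (13) shows that, with $h_{125}$ lightest, a suppression of all CP-odd propagators requires a nearby scalar, and our family saturates it.

The near degeneracy and the special relations in Eq. (4) are parameter choices, not consequences of a symmetry. The type-Z splitting, the subleading hadronic terms and the collider comparison are estimates. The family is testable, because $\zeta^2=2\kappa_V^2/(1-\kappa_V^2)$. Better measurements of $\kappa_V$ and better searches for $b\bar b$ resonances between 125 and 177 GeV constrain $\zeta$ from opposite sides.

## A An identity for the CP-even mass terms

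The terms proportional to $D$ in $2V_n^{(2)}$ are $DW$, with

$$
W=-(1+k)\rho^2+\frac{(1+k)\zeta^2(\zeta\rho-R)^2}{(\zeta^2+2)n^2}+\frac{(2\rho+\zeta R)^2}{\zeta^2+2}.
$$

Using $n^2=\zeta^2+1-k$, the coefficients of $(\zeta^2+2)n^2W$ are

$$
\begin{aligned}
\rho^2:&\quad(1+k)\left[\zeta^4-(\zeta^2+2)n^2\right]+4n^2=(\zeta^2+2)(1-k)^2,\\
\rho R:&\quad-2(1+k)\zeta^3+4\zeta n^2=2(\zeta^2+2)\,\zeta(1-k),\\
R^2:&\quad(1+k)\zeta^2+\zeta^2n^2=(\zeta^2+2)\,\zeta^2 .
\end{aligned}
$$

Hence $W=[(1-k)\rho+\zeta R]^2/n^2$, as used in Eq. (7).

## References

[1] ATLAS Collaboration, arXiv:1207.7214; CMS Collaboration, arXiv:1207.7235.

[2] D. Fontes, J. C. Romão, J. P. Silva, arXiv:1408.2534; D. Fontes, J. C. Romão, R. Santos, J. P. Silva, arXiv:1502.01720 and arXiv:1506.00860.

[3] T. Biekötter et al., arXiv:2403.02425.

[4] R. Boto, L. Lourenço, J. C. Romão, J. P. Silva, JHEP 11 (2024) 106, arXiv:2407.19856.

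[5] F. A. de Souza et al., JHEP 07 (2025) 268, arXiv:2505.10625.

[6] R. Boto, J. A. C. Matos, J. C. Romão, J. P. Silva, arXiv:2510.02445.

[7] R. Boto et al., arXiv:2601.15227.

[8] T. S. Roussy et al., Science 381 (2023) 46.

[9] Y. T. Chien et al., arXiv:1510.00725; J. Brod, D. Skodras, arXiv:1811.05480.

[10] L. Bian, N. Chen, arXiv:1608.07975; see also *Intrinsic Properties of Large CP Violation in the Complex Two-Higgs-Doublet Model*, arXiv:2512.17002.

[11] M. Carena, S. Mrenna, C. E. M. Wagner, Phys. Rev. D 60 (1999) 075010.

[12] J. F. Gunion, H. E. Haber, G. Kane, S. Dawson, *The Higgs Hunter's Guide* (1990).

[13] S. Weinberg, Phys. Rev. D 42 (1990) 860.

[14] C. Davis, W. M. Kahan, SIAM J. Numer. Anal. 7 (1970) 1.

[15] M. P. Bento, J. C. Romão, J. P. Silva, arXiv:2204.13130.

[16] W. Grimus, L. Lavoura, O. M. Ogreid, P. Osland, arXiv:0711.4022 and arXiv:0802.4353.

[17] A. G. Akeroyd, S. Moretti, T. Shindou, M. Song, arXiv:2009.05779.

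[18] S. M. Barr, A. Zee, Phys. Rev. Lett. 65 (1990) 21; J. Brod, U. Haisch, J. Zupan, arXiv:1310.1385.

[19] W. Altmannshofer et al., JHEP 06 (2025) 156, arXiv:2410.17313 (equation numbers refer to the May 2026 version).

[20] M. Baak et al., arXiv:1407.3792.

[21] B. Graner et al., Phys. Rev. Lett. 116 (2016) 161601.

[22] C. Abel et al., Phys. Rev. Lett. 124 (2020) 081803.

[23] M. Pospelov, A. Ritz, Annals Phys. 318 (2005) 119.

[24] A. Pilaftsis, Nucl. Phys. B 504 (1997) 61.

[25] ATLAS Collaboration, Nature 607 (2022) 52.

[26] CMS Collaboration, arXiv:2502.06568.
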